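\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}

\begin{document}

\centerline{\sc Sharp conditions for uniqueness of probability solutions}

\vskip .1in

\centerline{\sc to degenerate stationary Kolmogorov equations}

\vspace*{0.3cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We prove that a stationary Kolmogorov equation whose Borel coefficients satisfy a strict two-point dissipativity condition has at most one probability solution. No growth, moment or nondegeneracy assumptions are needed. For every dimension and every H\"older class of the diffusion coefficient we determine the exact range of admissible constants in this condition, including the endpoints.

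\section{Introduction}

This paper is concerned with conditions on the coefficients of a degenerate stationary Kolmogorov equation that ensure uniqueness in the class of \emph{all} probability solutions.

Let $b\colon\R^d\to\R^d$ and $\Sigma\colon\R^d\to\R^{d\times d_1}$ be Borel mappings, let $A=\Sigma\Sigma^t$, and let
$$
Lf={\rm trace}(AD^2f)+\langle b,\nabla f\rangle .
$$
We say that a Borel probability measure $\mu$ is a probability solution of
\begin{equation}\label{eq}
L^*\mu=0
\end{equation}
if $A$ and $b$ are locally $\mu$-integrable and $\int Lf\,d\mu=0$ for all $f\in C_0^\infty(\R^d)$. The Hilbert--Schmidt norm is denoted by $\|\cdot\|$. For $x\ne y$ we write $\rho=|x-y|$, $S=\Sigma(x)-\Sigma(y)$ and
$$
q(x,y)=\langle x-y,b(x)-b(y)\rangle+\|S\|^2,\qquad r(x,y)=\rho^{-2}|S^t(x-y)|^2 .
$$
On the diagonal we put $q=r=0$.

Even for $A=I$ and smooth $b$ there may be many probability solutions. Uniqueness criteria for nondegenerate $A$ are given in \cite[Chapter~4]{BKRS} and \cite{BRS}. For degenerate $A$ and Borel coefficients, Bogachev, Shaposhnikov and Shatilovich \cite[Theorem~2.1]{BSS} proved the following: if $q<0$ off the diagonal, or $q>0$ off the diagonal, then at most one probability solution satisfies
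\begin{equation}\label{mom}
\int\bigl(\|\Sigma(x)\|^2+|b(x)||x|\bigr)\,\mu(dx)<\infty .
\end{equation}
Their Theorem~2.5 assumes that $q<2r$ off the diagonal and
\begin{equation}\label{Lam}
q(x,y)\le(\Lambda(x)+\Lambda(y))|x-y|^2
\end{equation}
with a Borel function $\Lambda\ge0$. It gives uniqueness among solutions for which $\Lambda\in L^1(\mu)$ and
\begin{equation}\label{mom2}
\int\Bigl(\frac{\|\Sigma(x)\|^2}{1+|x|^2}+\frac{|b(x)|}{1+|x|}\Bigr)\mu(dx)<\infty .
\end{equation}
We know of no stronger results in this generality. Both theorems restrict the unknown measure, and the restriction can exclude solutions that do exist.

\begin{example}\rm
Let $d=1$, $\Sigma(x)=(1,x)$ and $b(x)=-x-\arctan x$. Then $q<0$ off the diagonal. The density $c(1+x^2)^{-3/2}\exp(-\frac12\arctan^2x)$ defines a probability solution that violates \eqref{mom}.
\end{example}

We remove \eqref{mom} when $q<0$ and find exactly how far the inequality $q<0$ can then be relaxed to $q<\theta r$. When $q>0$, we replace \eqref{mom} by a sharp condition that does not involve $b$, and we identify the solution.

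As in \cite{BSS}, we work with the generator of the synchronous coupling (see \cite{CL}),
$$
\LL\psi={\rm trace}(\mathbb{A}D^2\psi)+\langle\mathbb{B},\nabla\psi\rangle,\qquad
\mathbb{A}=\binom{\Sigma(x)}{\Sigma(y)}\binom{\Sigma(x)}{\Sigma(y)}^{t},\quad \mathbb{B}=\binom{b(x)}{b(y)} .
$$
On functions of the distance it acts by the formula
\begin{equation}\label{rad}
\LL F(\rho)=F'(\rho)\frac{q-r}{\rho}+F''(\rho)r,\qquad x\ne y.
\end{equation}
Thus for $\theta<2$ the inequality $q<\theta r$ means that $\LL\rho^{2-\theta}<0$, and $q<2r$ means that $\LL\ln\rho<0$. The function $\LL\ln\rho$ is the non-infinitesimal Lyapunov exponent of Lemaire, Pag\`es and Panloup \cite{LPP}, who studied invariant measures of the two-point motion of a well-posed stochastic equation.

The plan of coupling two solutions by a solution of $\LL^*\pi=0$ is due to \cite{BSS}, where $\pi$ is constructed under condition \eqref{mom2}. We give a different construction that needs no such condition. It uses Kantorovich potentials, which were combined with doubling of variables for parabolic equations with $A=I$ in \cite{NPS}; see also \cite{ACJ}. Near the diagonal we use the cut-off functions of Yamada and Watanabe \cite{YW}. Our last counterexample employs a snowflake curve built from the sign pattern of Kahane \cite{Kah} and smoothed in the manner of Beurling and Ahlfors \cite{BA}.

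The results are stated and illustrated in Section~2 and proved in Section~3.

\section{Main results}

For $\theta\in\R$ consider the condition
\begin{equation}\label{C}
q(x,y)<\theta\, r(x,y)\quad\text{for all }x\ne y .
\end{equation}

\begin{theorem}\label{t1}
Let \eqref{C} hold with $\theta<1$, or with $\theta=1$ and $d\ge2$. Then equation \eqref{eq} has at most one probability solution. In particular, this is true if $q<0$ off the diagonal.
\end{theorem}

The next theorem shows that this range of $\theta$ is the largest possible, and describes how it grows with the regularity of $\Sigma$. For $0<\alpha\le1$ let $C^\alpha_{loc}$ be the class of locally $\alpha$-H\"older mappings, so that $\alpha=1$ means locally Lipschitz. For $\alpha=0$ let it be the class of all Borel mappings.

\begin{theorem}\label{t2}
Let $d\ge1$, $\theta\in\R$ and $\alpha\in[0,1]$. The following are equivalent.

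{\rm(i)} For all $d_1$, all Borel $b$ and all $\Sigma\in C^\alpha_{loc}$ satisfying \eqref{C}, equation \eqref{eq} has at most one probability solution.

{\rm(ii)} One has
$$
\begin{array}{lll}
\theta<1\quad\text{or}&\theta\le2\alpha,&\text{if } d=1,\\[2pt]
\theta\le1\quad\text{or}&(\theta\le2\alpha\text{ and }\theta<2),\quad&\text{if } d\ge2 .
\end{array}
$$
\end{theorem}

So the endpoint $\theta=1$ for Borel $\Sigma$ is admissible only if $d\ge2$, while the endpoint $\theta=2$ for locally Lipschitz $\Sigma$ is admissible only if $d=1$.

Several counterexamples rely on the following observation. Suppose that along a ray $\{te\colon t\ge0\}$, $|e|=1$, we have $A(te)=a(t)ee^t$ and $b(te)=\beta(t)e$, where $a,\beta$ are continuous and $a>0$ for $t>0$. If a function $m>0$ on $(0,\infty)$ satisfies
\begin{equation}\label{ray}
m'=\beta m/a,\qquad m(0+)=0,\qquad m/a\in L^1(0,\infty),
\end{equation}
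then the normalized measure $(m/a)\,dt$ on this ray is a probability solution, since $\int_0^\infty(mf')'\,dt=0$ for test functions $f$.

\begin{example}\label{easy}\rm
(a) Let $\theta>2$, $d_1=1$, $\Sigma(x)=x$ and $b(x)=(\theta-1-|x|^2)x$. Then \eqref{C} holds because $|x|^2x$ is strictly monotone. One solution is $\delta_0$, and \eqref{ray} with $m=t^{\theta-1}e^{-t^2/2}$ gives another.

(b) (Cf.\ \cite[Example~1.1]{BSS}.) Let $d=1$, $0<\alpha<1/2$, $\Sigma(x)=|x|^\alpha$ and $b(x)=-x$. Then $q<r$ off the diagonal. Both $\delta_0$ and the measure with density $c|x|^{-2\alpha}\exp(-|x|^{2-2\alpha}/(2-2\alpha))$ are solutions.
\end{example}

The remaining counterexamples are given in Propositions \ref{p1} and \ref{p2}. The latter shows that for $\theta=2$ and $d\ge2$ some global assumption is needed even if $\Sigma$ is infinitely differentiable and \eqref{mom2} holds automatically. For locally bounded $\Sigma$, the integrability of $\Lambda$ alone suffices.

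\begin{theorem}\label{t3}
Let $\Sigma$ be locally bounded, let \eqref{C} hold with $\theta=2$, and let \eqref{Lam} hold. Then at most one probability solution satisfies $\Lambda\in L^1(\mu)$. In particular, if $\Sigma$ is globally Lipschitz and $q<2r$ off the diagonal, there is at most one probability solution.
\end{theorem}

We turn to the opposite sign of $q$.

\begin{theorem}\label{t4}
Let $q>0$ off the diagonal and let $\mu$ be a probability solution with
\begin{equation}\label{tail}
\liminf_{R\to\infty}\int_{R\le|x|\le2R}\|\Sigma\|^2\,d\mu=0 .
\end{equation}
Then $\Sigma$ and $b$ have exactly one common zero $x_0$, and $\mu=\delta_{x_0}$. If $\|\Sigma(x)\|^2\le C\ln(2+|x|)$, then \eqref{tail} holds for every probability measure.
\end{theorem}

\begin{example}\rm
In \eqref{tail} one cannot replace zero by a finite limit. Let $d_1=1$, $\Sigma(x)=x$ and $b(x)=-x+3x(1+|x|^2)^{-1/2}$. These coefficients are analytic and globally Lipschitz, and $q>0$ off the diagonal because $(1+|x|^2)^{1/2}$ is strictly convex. Besides $\delta_0$ there is the solution given by \eqref{ray} with $m=t^2(1+\sqrt{1+t^2})^{-3}$. For it the integrals in \eqref{tail} have a finite positive limit. Mixing with $\delta_0$ makes this limit arbitrarily small.
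\end{example}

Theorems \ref{t1}, \ref{t2} and \ref{t3} rest on the following result, which is \cite[Theorem~2.8]{BSS} without assumption \eqref{mom2}.

\begin{theorem}\label{t5}
For arbitrary Borel $\Sigma$ and $b$ and any two probability solutions $\mu,\nu$ of \eqref{eq}, the equation $\LL^*\pi=0$ has a probability solution with projections $\mu$ and $\nu$.
\end{theorem}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t5}]
The set $\Pi$ of probability measures on $\R^{2d}$ with projections $\mu,\nu$ is convex and weakly compact. For $\psi\in C_0^\infty(\R^{2d})$ put $J_\psi(\pi)=\int\LL\psi\,d\pi$. Let $B$ be a ball such that $B\times B$ contains the support of $\psi$. Replace $\Sigma$ and $b$ by bounded continuous mappings close to them in $L^2(B,\mu+\nu)$ and $L^1(B,\mu+\nu)$, respectively. By the Cauchy inequality the resulting change of $J_\psi$ is small uniformly on $\Pi$. Hence $J_\psi$ is continuous on $\Pi$.

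It is enough to prove that
\begin{equation}\label{sup}
\sup_{\Pi}J_\psi\ge0\quad\text{for every }\psi\in C_0^\infty(\R^{2d}).
\end{equation}
Indeed, the image of $\Pi$ under $(J_{\psi_1},\dots,J_{\psi_n})$ is convex and compact. If it did not contain the origin, a separating hyperplane would give a linear combination of the $\psi_i$ violating \eqref{sup}. So the closed sets $\{J_\psi=0\}$ have the finite intersection property, and any common point is the required measure.

Fix $\psi$. Let $\omega_\varepsilon$ be a smooth probability density supported in $\{|x|\le\varepsilon\}$, where $\varepsilon<1$. By Kantorovich duality for the bounded continuous cost $\psi$ (see \cite[Theorem~5.10]{V}), there are a coupling $\pi'$ of $\mu*\omega_\varepsilon$ and $\nu*\omega_\varepsilon$ and real functions $u,v$ such that
$$
u(x)=\inf_y\bigl(\psi(x,y)-v(y)\bigr),\qquad v(y)=\inf_x\bigl(\psi(x,y)-u(x)\bigr),
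$$
and $u(x)+v(y)=\psi(x,y)$ $\pi'$-almost everywhere. These formulas show that $u$ and $v$ are Lipschitz, semiconcave and \emph{constant outside} $B$.

By Alexandrov's theorem (see \cite[Chapter~14]{V}), $u$ has a second order Taylor expansion almost everywhere, and the corresponding matrix $D^2u$ is the density of the absolutely continuous part of the distributional Hessian. The singular part is nonpositive by semiconcavity. The function $u_\varepsilon(x)=\int u(x+\xi)\omega_\varepsilon(\xi)\,d\xi$ belongs to $C_0^\infty$ up to an additive constant, and
\begin{equation}\label{conv}
Lu_\varepsilon(x)\le\int\bigl[{\rm trace}(A(x)D^2u(x+\xi))+\langle b(x),\nabla u(x+\xi)\rangle\bigr]\omega_\varepsilon(\xi)\,d\xi .
\end{equation}
The same applies to $v$.

By the gluing lemma there are random vectors $X,X',Y,Y'$ such that $(X,X'-X)$, $(Y,Y'-Y)$ and $(X',Y')$ have laws $\mu\otimes\omega_\varepsilon$, $\nu\otimes\omega_\varepsilon$ and $\pi'$. The laws of $X'$ and $Y'$ are absolutely continuous. So almost surely the function $\psi(x,y)-u(x)-v(y)\ge0$ vanishes at $(X',Y')$ and has a second order expansion there, with zero gradient and nonnegative Hessian. Since $\mathbb{A}(X,Y)\ge0$, inequality \eqref{conv} gives
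\begin{multline*}
\mathbb{E}\bigl[{\rm trace}(\mathbb{A}(X,Y)D^2\psi(X',Y'))+\langle\mathbb{B}(X,Y),\nabla\psi(X',Y')\rangle\bigr]\\
\ge\int Lu_\varepsilon\,d\mu+\int Lv_\varepsilon\,d\nu=0 .
\end{multline*}
The left-hand side differs from $\mathbb{E}\,\LL\psi(X,Y)$ by at most
$$
C(\psi)\,\varepsilon\int_{B'}(\|\Sigma\|^2+|b|)\,d(\mu+\nu),
$$
where $B'$ is the $1$-neighbourhood of $B$. The law of $(X,Y)$ belongs to $\Pi$, so letting $\varepsilon\to0$ proves \eqref{sup}.
\end{proof}

We shall use a standard fact: if $\langle x-y,b(x)-b(y)\rangle$ is bounded above on bounded sets, then $b$ is locally bounded. Indeed, for $|x|\le R$ one of the finitely many vertices $y$ of the cube $[-R-1,R+1]^d$ satisfies $\langle x-y,b(x)\rangle\ge|b(x)|$. Below $P_z$ denotes the orthogonal projection onto $z^\perp$, so that $\|S\|^2=r+\|P_{x-y}S\|^2$.

\begin{lemma}\label{l1}
Let $\Sigma$ be locally bounded and $q\le2r$. Then $b$ is locally bounded, and there are a constant $C_0>0$ and a smooth function $V\ge0$, vanishing near the origin and tending to $+\infty$ at infinity, such that $LV\le C_0$.
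\end{lemma}

\begin{proof}
The first claim follows from the fact above. Let $x=te$ with $|e|=1$, $t>2$, and let $y=e$. The inequality $q\le 2r$ becomes
$$
\langle b(x),e\rangle+\frac{\|P_eS\|^2}{t-1}-\frac{|S^te|^2}{t-1}\le\langle b(e),e\rangle .
$$
Applying twice the inequality $|u+v|^2/(\kappa+1)\le|u|^2/\kappa+|v|^2$, $\kappa>0$, we get
$$
\frac{\|P_e\Sigma(x)\|^2}{t}\le\frac{\|P_eS\|^2}{t-1}+\|P_e\Sigma(e)\|^2,\qquad
\frac{|S^te|^2}{t-1}\le\frac{|\Sigma(x)^te|^2}{t-2}+|\Sigma(e)^te|^2 .
$$
Consequently
$$
(t-2)L\ln(|x|-2)=\langle b(x),e\rangle+\frac{\|P_e\Sigma(x)\|^2}{t}-\frac{|\Sigma(x)^te|^2}{t-2}
\le\langle b(e),e\rangle+\|\Sigma(e)\|^2 .
$$
It remains to take $V=\ln(|x|-2)$ for $|x|\ge4$ and extend it smoothly.
\end{proof}

\begin{lemma}\label{l2}
Under the assumptions of Theorem \ref{t1} we have $\Sigma\in C^{1/2}_{loc}$.
\end{lemma}

\begin{proof}
By \eqref{C},
$$
\|P_{x-y}S\|^2+(1-\theta)r\le-\langle x-y,b(x)-b(y)\rangle .
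$$
The left-hand side is nonnegative, so $b$ is locally bounded. Hence the right-hand side is at most $C\rho$ on every ball. This settles the case $\theta<1$.

Let $\theta=1$, $d\ge2$, and let $\sigma$ be a column of $\Sigma$. Uniformly on every ball,
\begin{equation}\label{par}
\sigma(x)-\sigma(y)=\lambda(x,y)(x-y)+O(\rho^{1/2}),
\end{equation}
where $\lambda(x,y)=\rho^{-2}\langle\sigma(x)-\sigma(y),x-y\rangle$. Given $x_0$, choose $y_1,y_2$ not collinear with $x_0$. The vectors $P_{x-y_1}\sigma(x)$ and $P_{x-y_2}\sigma(x)$ are bounded for $x$ near $x_0$, hence so is $\sigma(x)$. Thus $\sigma$ is locally bounded.

Now let $\rho<1$. Put $u_0=y-x$ and choose $u_{j+1}\perp u_j$ with $|u_{j+1}|=2|u_j|$, stopping when $1\le|u_n|<2$. Let $\lambda_j=\lambda(x+u_j,x)$ and $\lambda_j'=\lambda(x+u_j,x+u_{j+1})$. Summing \eqref{par} around the triangle $x$, $x+u_j$, $x+u_{j+1}$ gives
$$
(\lambda_j-\lambda_j')u_j-(\lambda_{j+1}-\lambda_j')u_{j+1}=O(|u_j|^{1/2}).
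$$
By orthogonality $|\lambda_j-\lambda_{j+1}|\le C(2^j\rho)^{-1/2}$. Since $|\lambda_n|\le C$, we obtain $|\lambda_0|\le C\rho^{-1/2}$, and \eqref{par} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} and of the implication {\rm(ii)}$\Rightarrow${\rm(i)} in Theorem \ref{t2}]
Condition \eqref{C} becomes weaker as $\theta$ grows. So by Lemma \ref{l2} only two cases need to be considered:

(A) $1\le\theta<2$ and $\Sigma\in C^{\theta/2}_{loc}$;

(B) $d=1$, $\theta=2$ and $\Sigma$ is locally Lipschitz.

\noindent In both cases Lemma \ref{l1} applies. Fix a smooth concave nondecreasing function $G$ with $G'=1$ on $[0,1]$ and $G=0$ on $[2,\infty)$.

\emph{Case} (A). Let $\mu,\nu$ be probability solutions and take $\pi$ from Theorem \ref{t5}. For a smooth $\Phi\ge0$ on $\R^{2d}$ and $\delta>0$, the function $G(\delta\Phi+\delta^2V(x)+\delta^2V(y))$ has compact support. Using it as a test function and recalling that $G''\le0$, we obtain
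\begin{equation}\label{key}
-\int G'\bigl(\delta\Phi+\delta^2V(x)+\delta^2V(y)\bigr)\,\LL\Phi\,d\pi\le2C_0\delta .
\end{equation}
Choose smooth functions $\chi_k$ vanishing near zero, equal to $1$ on $[1/k,\infty)$ and satisfying $0\le t\chi_k'(t)\le1/k$. Put $\Phi_k=\int_0^\rho t^{1-\theta}\chi_k(t)\,dt$. Then $\Phi_k\le\rho^{2-\theta}/(2-\theta)$, and by \eqref{rad}
$$
-\LL\Phi_k\ge\chi_k(\rho)\rho^{-\theta}(\theta r-q)-k^{-1}\rho^{-\theta}r,\qquad x\ne y.
$$
The factor $G'$ in \eqref{key} vanishes outside the compact set $\{V(x)+V(y)\le2\delta^{-2}\}$, on which $\rho^{-\theta}r$ is bounded. Letting first $k\to\infty$ and then $\delta\to0$, we get by Fatou's lemma
$$
\int_{x\ne y}\rho^{-\theta}(\theta r-q)\,d\pi\le0 .
$$
The integrand is positive. Hence $\pi$ is concentrated on the diagonal and $\mu=\nu$.

\emph{Case} (B). Every probability solution satisfies $(A\mu)'=b\mu+c\,dx$ with a constant $c$. Therefore $\int Lf\,d\mu=-c\int f'\,dx$ whenever $f'\in C_0^\infty$. The functions $f=G(\delta V I_{\{\pm x>0\}})$ give $|cG(0)|\le C_0\delta$, so $c=0$. Thus $A\mu=m\,dx$, where $m\ge0$ has locally bounded variation and $m'=b\mu$.

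Let $x_0$ be a zero of $A$; to simplify notation let $x_0=0$. Since $A\le Cx^2$ on $[-1,1]$, we have $\int_{-1}^1mx^{-2}\,dx<\infty$. Hence $m(0\pm)=0$ and $b(0)\mu(\{0\})=0$. If $b(0)\le0$, then \eqref{C} gives $b(x)<A(x)/x$ for $x>0$, and on $(0,\infty)$
$$
(m/x)'=x^{-1}(b-A/x)\mu\le0 .
$$
The convergence of the integral now forces $m=0$ on $(0,\infty)$, and then $\mu((0,\infty))=0$. In the same way $b(0)\ge0$ implies $\mu((-\infty,0))=0$.

So for every zero $x_0$ of $A$, either $\mu=\delta_{x_0}$ or $\mu$ is concentrated on an open half-line with endpoint $x_0$. Apply this to the half-sum of two solutions. Either it is a Dirac measure, or both solutions are concentrated on one component of $\{A>0\}$. There $m'=(b/A)m$ determines $m$ up to a factor. In both situations the two solutions coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\Lambda\in L^1(\mu+\nu)$. By Lemma \ref{l1}, inequality \eqref{key} is again available. Take $\Phi=\frac12\ln(1+\rho^2/\varepsilon)$ and put $\chi=\rho^2/(\varepsilon+\rho^2)$. On the diagonal $\LL\Phi=0$, and off it
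$$
\LL\Phi=\chi^2\rho^{-2}(q-2r)+\chi(1-\chi)\rho^{-2}q .
$$
Using \eqref{Lam} and letting $\delta\to0$ in \eqref{key}, we find that
$$
\int_{x\ne y}\chi^2\rho^{-2}(2r-q)\,d\pi\le\int\chi(1-\chi)(\Lambda(x)+\Lambda(y))\,d\pi .
$$
As $\varepsilon\to0$ the left-hand side increases and the right-hand side tends to zero. So $\pi$ is concentrated on the diagonal. If $\Sigma$ is globally Lipschitz, then $q\le2r\le C\rho^2$ and $\Lambda$ can be taken constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $g$ be smooth and nondecreasing, with $g'=1$ on $[0,2]$ and $g=0$ on $[3,\infty)$. The function $J_R(c)=\int g(|x-c|^2/R^2)\,\mu(dx)$ is continuous, takes negative values and vanishes at infinity. Let $c_R$ be a point of its minimum. We have $J_R(0)\to g(0)$ as $R\to\infty$. If $|c_R|\ge\kappa R$ along a sequence, with $\kappa>0$, then along it $\liminf J_R(c_R)\ge g(\kappa^2)>g(0)$, which is impossible. Hence $c_R=o(R)$.

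Put $h(x)=g'(|x-c_R|^2/R^2)$ and $M=\int h\,d\mu$. The equality $\nabla J_R(c_R)=0$ means that $\int(x-c_R)h\,d\mu=0$. Expanding $q$, we therefore get
$$
\iint q(x,y)h(x)h(y)\,d\mu\,d\mu
=2M\int\bigl(\langle x-c_R,b\rangle+\|\Sigma\|^2\bigr)h\,d\mu-2\Bigl\|\int\Sigma h\,d\mu\Bigr\|^2 .
$$
The test function $\frac12R^2g(|x-c_R|^2/R^2)$ shows that the first integral on the right equals
$$
-2R^{-2}\int g''(|x-c_R|^2/R^2)\,|\Sigma^t(x-c_R)|^2\,d\mu .
$$
For large $R$ this is at most $C\int_{R\le|x|\le2R}\|\Sigma\|^2\,d\mu$. Since $0\le h\le C$ and $h\to1$ pointwise, \eqref{tail} and Fatou's lemma give $\iint q\,d\mu\,d\mu=0$. So $\mu\otimes\mu$ is concentrated on the diagonal, that is, $\mu=\delta_{x_0}$. The equation then says that $\Sigma(x_0)=0$ and $b(x_0)=0$. A second common zero $x_1$ would give $q(x_0,x_1)=0$.

Finally, the logarithmic bound implies that $\sum_k k^{-1}\int_{2^k\le|x|\le2^{k+1}}\|\Sigma\|^2\,d\mu<\infty$, which yields \eqref{tail}.
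\end{proof}

The implication (i)$\Rightarrow$(ii) in Theorem \ref{t2} follows from Example \ref{easy} and the next two propositions, because the classes $C^\alpha_{loc}$ decrease as $\alpha$ grows. In both proofs we write $x=(t,w)$, $y=(t',w')$ and $\tilde x=(t',w)$, where $t,t'\in\R$ and $w,w'\in\R^{d-1}$. The symbol $\Delta f$ stands for $f(x)-f(y)$.

\begin{proposition}\label{p1}
Let $d\ge1$ and $1<2\alpha<\theta\le2$. There are $\Sigma\in C^\alpha_{loc}$ and a continuous $b$ satisfying \eqref{C} for which \eqref{eq} has two probability solutions.
\end{proposition}

\begin{proof}
Let $\gamma=2\alpha-1$, $0<\varepsilon<\theta-2\alpha$, $s(x)=(t_++|w|)^\alpha$ and $g(x)=(|t|+|w|)^\gamma$. With $d_1=1$ and a large $K$ put
$$
\Sigma=se_1,\qquad b=\bigl((\theta-1)g,\,-K|w|^{\gamma-1}w\bigr)-\varepsilon|x|^{\gamma-1}x-x .
$$
If $d=1$, the variable $w$ is absent. One solution is $\delta_0$. Another is given by \eqref{ray} with $e=e_1$ and $m=t^{\theta-1-\varepsilon}\exp(-t^{2-2\alpha}/(2-2\alpha))$. It remains to verify \eqref{C}.

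We first show that
\begin{equation}\label{hor}
\Delta t\,\Delta g\le(\Delta s)^2\quad\text{if }w=w'.
\end{equation}
Let $t>t'$. If $t'\ge0$, put $u=t+|w|$ and $v=t'+|w|$. Then $(\Delta s)^2-\Delta t\,\Delta g=uv^\gamma+vu^\gamma-2(uv)^\alpha\ge0$. If $|t'|\ge|t|$, then $\Delta g\le0$. If $-t<t'<0$, concavity gives $\Delta g\le(1-|t'|/t)(g(x)-g(0,w))$. Hence
$$
\Delta t\,\Delta g\le t\,(g(x)-g(0,w))\le(s(x)-s(0,w))^2=(\Delta s)^2 .
$$

For a general pair assume that $|y|\ge|x|$ and set
$$
E=|y|^{\alpha-1}\rho,\qquad D=\max(|w|,|w'|)^{\alpha-1}|\Delta w|,
$$
with $D=0$ if $w=w'$. Then $E|\Delta w|/\rho\le D$. We use the inequality $|u^\kappa-v^\kappa|\le\max(u,v)^{\kappa-1}|u-v|$, valid for $0<\kappa\le1$. It gives
$$
|s(\tilde x)-s(y)|\le D,\qquad|\Delta t|\,|g(\tilde x)-g(y)|\le ED,\qquad|s(x)-s(\tilde x)|\le4E .
$$
For the last bound we may assume that $\max(t,t')>0$. If $\rho\ge|y|/4$, it follows from $|s(x)-s(\tilde x)|\le\rho^\alpha$. Otherwise it follows from $\max(t,t')+|w|\ge|y|-2\rho\ge|y|/2$.

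These bounds and \eqref{hor} for the pair $(x,\tilde x)$ yield $\Delta t\,\Delta g-(\Delta s)^2\le9ED$ and $|\Delta s||\Delta w|/\rho\le5D$. The Jacobi matrix of $z\mapsto|z|^{\gamma-1}z$ is at least $\gamma|z|^{\gamma-1}I$. Therefore
\begin{align*}
q-\theta r&=\langle x-y,\Delta b\rangle-(\theta-1)(\Delta s)^2+\theta(\Delta s)^2|\Delta w|^2\rho^{-2}\\
&\le9ED+50D^2-K\gamma D^2-\varepsilon\gamma E^2-\rho^2 .
\end{align*}
For large $K$ this does not exceed $-\rho^2$.
\end{proof}

\begin{proposition}\label{p2}
Let $d\ge2$. There are an infinitely differentiable $\Sigma$ and a Borel $b$, both of at most linear growth, such that $q<2r$ off the diagonal and \eqref{eq} has two probability solutions.
\end{proposition}

\begin{proof}
One solution will be concentrated on the line $w=0$ and the other on an open half-plane bounded by this line. Far along the line, $\ln|w|$ will diffuse so fast that the process does not stay close to the line for long.

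\emph{Step 1: an auxiliary function.} Let $\eta>0$ be small and define $\gamma$ by $16^\gamma=1+\eta^4$. In Steps 1 and 2 the constants $C$ do not depend on $\eta$. We construct a smooth function $H\colon\R\times(0,\infty)\to\mathbb{C}$ such that $|H(t,p)|\le C(|t|+p)^{1-\gamma}$ and
\begin{equation}\label{H}
\tfrac12p^{-\gamma}\le|H_t|\le2p^{-\gamma},\qquad|H_p|\le C\eta^3p^{-\gamma},\qquad|\nabla H_t|\le C\eta p^{-1-\gamma}.
\end{equation}
Let $\vartheta=-1$ on $[\frac14,\frac34)+\mathbb{Z}$ and $\vartheta=1$ elsewhere. For $n\in\mathbb{Z}$ put
$$
m_n(t)=(1+i\eta^2)^n\prod_{j\in\mathbb{Z},\,j<n}\frac{1+i\eta^2\vartheta(4^jt)}{1+i\eta^2},\qquad\Gamma_n(t)=\int_0^tm_n(\tau)\,d\tau .
$$
Locally only finitely many factors differ from $1$. The function $m_n$ has modulus $4^{\gamma n}$ and is constant between consecutive points of $4^{-n}\mathbb{Z}$. Different factors jump at different points, so the jumps of $m_n$ do not exceed $2\eta^24^{\gamma n}$ in modulus. The difference $m_{n+1}-m_n=i\eta^2\vartheta(4^nt)m_n$ has zero integral between consecutive points of $4^{-n}\mathbb{Z}$. Hence $|\Gamma_{n+1}-\Gamma_n|\le\eta^24^{(\gamma-1)n}$, and $\Gamma=\lim_{n\to\infty}\Gamma_n$ exists. If $4^{-n-1}<h\le4^{-n}$, these estimates give
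$$
|\Gamma(t+\xi)-\Gamma(t)-m_n(t)\xi|\le C\eta^2h^{1-\gamma}\quad\text{for }|\xi|\le h .
$$
In particular, $|\Gamma(t)|\le C|t|^{1-\gamma}$.

Let $\phi$ be a smooth even probability density supported in $[-1,1]$, and let $F(t,h)=\int\Gamma(t+h\xi)\phi(\xi)\,d\xi$. This averaging preserves affine functions. Subtracting the affine approximation above and differentiating the kernel, we obtain
$$
|F_t-m_n(t)|+|F_h|+h|\nabla F_t|\le C\eta^2h^{-\gamma}.
$$
Since $\eta^\gamma\to1$ as $\eta\to0$, the function $H(t,p)=F(t,\eta p)$ satisfies \eqref{H}.

\emph{Step 2: the coefficients.} Let $\ell(t)$ be smooth, with $0<\ell\le1$ and $|\ell'|\le\sqrt\ell$. The constants in this step do not depend on $\ell$. Set
$$
p(x)=(|w|^2+\ell(t)^2)^{1/2},\qquad s(x)=H(t,p(x)),\qquad\lambda(x)=H_t(t,p(x)).
$$
The function $p$ is $1$-Lipschitz. Let $\Sigma$ have three columns: the real and imaginary parts of $(s,\lambda w)\in\mathbb{C}^d$, and $e_1$. Fix a unit vector $w_0\in\R^{d-1}$. Let $n(w)=w/|w|$ for $w\ne0$ and $n(0)=w_0$. With $B(x)=|w|^2p^{-2-2\gamma}w$, define
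$$
b=\bigl(0,\ |\lambda|^2w-\eta^5B-K(n(w)-w_0)\bigr)-Kx .
$$
We claim that $q<2r$ off the diagonal if $\eta$ is small and $K\ge1$ is large.

We have $q-2r=\langle x-y,\Delta b\rangle-\|S\|^2+2\|P_{x-y}S\|^2$. Direct calculation and Lagrange's identity give
\begin{gather*}
\langle\Delta w,\Delta(|\lambda|^2w)\rangle-|\Delta(\lambda w)|^2=-\langle w,w'\rangle|\Delta\lambda|^2,\\
\|P_{x-y}S\|^2=N^2+\rho^{-2}|w\wedge w'|^2|\Delta\lambda|^2,
\end{gather*}
where $N=\rho^{-1}|\Delta s\,\Delta w-\Delta t\,\Delta(\lambda w)|$. Thus
\begin{equation}\label{id}
q-2r=2N^2-|\Delta s|^2+Z-\eta^5\langle\Delta w,\Delta B\rangle-K\langle\Delta w,\Delta n\rangle-K\rho^2,
\end{equation}
where $Z=(2\rho^{-2}|w\wedge w'|^2-\langle w,w'\rangle)|\Delta\lambda|^2$.

Assume that $|w|\ge|w'|$ and put
$$
\tilde p=p(\tilde x),\quad R=p(x)+|\Delta t|,\quad\lambda_0=H_t(t,R),\quad T=\tilde p^{\,-1-\gamma}|w||\Delta w| .
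$$
Then $p(y)\le\tilde p\le R\le\tilde p+2|\Delta t|$. By \eqref{H},
$$
|H_t(\tau,p)-\lambda_0|\le C\eta R^{-\gamma}(R/p)^{1/2}\quad\text{if }|\tau-t|\le R,\ 0<p\le R .
$$
It follows that
\begin{equation}\label{a}
|\Delta(\lambda w)-\lambda_0\Delta w|+|w'||\Delta\lambda|\le C\eta R^{-\gamma}\rho .
\end{equation}
Indeed, both terms are at most $|w||\lambda(x)-\lambda_0|+|w'||\lambda(y)-\lambda_0|\le C\eta R^{1-\gamma}$, which suffices if $\rho\ge R/4$. If $\rho<R/4$, then $p(x),p(y)\ge R/2$, so $|\Delta\lambda|\le C\eta R^{-1-\gamma}\rho$. In this case we use the identity $\Delta(\lambda w)-\lambda_0\Delta w=(\lambda(x)-\lambda_0)\Delta w+w'\Delta\lambda$.

Next, integrate $\nabla H$ along the polygonal line with vertices $(t,p(x))$, $(t,R)$, $(t',R)$, $(t',\tilde p)$, $(t',p(y))$. We have $\int_{p_1}^{p_2}p^{-\gamma}dp\le2p_2^{-\gamma}(p_2-p_1)$ for $p_1\le p_2$, and $\tilde p-p(y)\le2|w||\Delta w|/\tilde p$. Hence
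\begin{equation}\label{b}
|\Delta s-\lambda_0\Delta t|\le C\eta R^{-\gamma}|\Delta t|+C\eta^3T .
\end{equation}
Since $|\lambda_0|\ge R^{-\gamma}/2$, for small $\eta$ this implies $R^{-\gamma}|\Delta t|\le C|\Delta s|+C\eta^3T$. Now \eqref{a} and \eqref{b} give $N\le C\eta|\Delta s|+C\eta^3T$, and so
$$
2N^2-|\Delta s|^2\le C\eta^6T^2 .
$$

Let $\varphi$ be the angle between $n(w)$ and $n(w')$. By \eqref{a}, the first summand of $Z$ is at most $C|w|^{2-2\gamma}\sin^2\varphi$. The second is positive only if $w'\ne0$ and $\cos\varphi<0$. It is then at most $C|w|^{2-2\gamma}$, because $|\Delta\lambda|\le4|w'|^{-\gamma}$. Moreover, $\langle\Delta w,\Delta n\rangle=(|w|+|w'|)(1-\cos\varphi)$ and $|w|^2(1-\cos\varphi)\le2|\Delta w|^2$. Therefore
$$
Z\le C(|w|+|w|^2)(1-\cos\varphi)\le C\langle\Delta w,\Delta n\rangle+C\rho^2 .
$$

Finally, for $\gamma\le1/4$ the Jacobi matrix of $B$ in $w$ is at least $\frac12|w|^2p^{-2-2\gamma}I$, and $|\partial_tB|\le3\ell^{-2\gamma}|\ell'|\le3$. On the quarter of the segment $[w,w']$ adjacent to $w$ the norm lies between $|w|/2$ and $|w|$. Passing from $x$ to $y$ through $\tilde x$, we get $\langle\Delta w,\Delta B\rangle\ge T^2/32-3\rho^2$. Substituting the last three estimates into \eqref{id} yields
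$$
q-2r\le(C\eta^6-\eta^5/32)T^2+(C-K)\bigl(\langle\Delta w,\Delta n\rangle+\rho^2\bigr),
$$
which proves the claim.

We fix $K$ and $\eta$, taking $\eta$ so small that also $16\eta^5\le\delta:=\gamma/2$. This is possible because $\gamma$ is of order $\eta^4$. We then put
$$
\ell=e^{-k},\qquad k(t)=k_0e^{Kt^2},
$$
with $k_0\ge1$ so large that $|\ell'|\le\sqrt\ell$. From now on constants may depend on these choices.

\emph{Step 3: two solutions.} The field $b$ and the columns of $\Sigma$ are tangent to the half-plane $\Omega=\{(t,vw_0)\colon v>0\}$ and to its boundary line. On $\overline\Omega$ we have
$$
L=(1+|s|^2)\partial_t^2+2{\rm Re}(s\bar\lambda)\,v\partial_v\partial_t+|\lambda|^2(v\partial_v)^2-Kt\partial_t-(\beta+K)v\partial_v,
$$
where $\beta=\eta^5v^2p^{-2-2\gamma}$. On the line, $a:=1+|s|^2\le C(1+|t|)^{2-2\gamma}$. So the function $a^{-1}\exp(-K\int_0^t\tau a(\tau)^{-1}d\tau)$ is integrable, and after normalization it defines a probability solution concentrated on the line.

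For the second solution we use Khasminskii's theorem \cite[Chapters 3, 4]{Kh}. It states that a diffusion in $\R^2$ with smooth coefficients and positive definite diffusion matrix does not explode and has an invariant probability measure, provided that some smooth function $\mathcal V$ tends to $+\infty$ at infinity and $L\mathcal V$ is bounded above by a negative constant outside a compact set. In the coordinates $(t,\ln v)$ our operator on $\Omega$ is smooth and nondegenerate. Let $\mu$ be an invariant probability measure on $\Omega$. For $f\in C_0^\infty(\R^d)$ both $f$ and $Lf$ are bounded, so It\^o's formula and stationarity give $\int Lf\,d\mu=0$. Thus it remains to find $\mathcal V$.

We have $Lk\ge k''-Ktk'\ge2$. The sublinear growth of $\Sigma$ gives $L|x|^2\le C-|x|^2$ on $\Omega$. Choose $c>0$ with $cC\le\delta$ and put
$$
U=\ln(1+1/v),\qquad Y=\ell^\delta U,\qquad\mathcal V=\ln(1+Y)-v^\delta/\delta+c|x|^2 .
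$$
Then $\mathcal V\to+\infty$ outside compact subsets of $\Omega$. Since $|\lambda|\le2v^{-\gamma}$, we have $LU\le C+\beta$. Let
$$
g=\ell^\delta|\Sigma^t\nabla U|=\frac{\ell^\delta|\lambda|}{1+v},\qquad h=|\Sigma^t\nabla k|\le C(1+v)k^2 .
$$
By the chain rule,
$$
L\ln(1+Y)\le\frac{\ell^\delta LU-\delta YLk}{1+Y}+\mathcal E,\qquad\mathcal E=\frac{2gh-g^2+Yh^2}{(1+Y)^2}.
$$
Further, $L(-v^\delta/\delta)=(\beta+K-\delta|\lambda|^2)v^\delta$. Both $\beta\ell^\delta$ and $\beta v^\delta$ are at most $\eta^5p^{-2\gamma}v^\delta$, while $|\lambda|^2\ge p^{-2\gamma}/4$. Hence
$$
L\mathcal V\le\frac{C-2\delta Y}{1+Y}+\delta+Kv^\delta-\frac\delta8p^{-2\gamma}v^\delta-c|x|^2+\mathcal E .
$$
Every sequence leaving all compact subsets of $\Omega$ has a subsequence of one of the following three types.

(a) $v\ge\ell$. Then $p\le2v$ and $(1+v)U\le k+2$. Since $\ell^\delta k^5$ is bounded, $gh\le Cv^{-\gamma}$ and $Yh^2\le C(1+v)$. Therefore
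$$
L\mathcal V\le C(1+v+v^{-\gamma})-\frac{\delta}{16}v^{-3\gamma/2}-c|x|^2\to-\infty .
$$

(b) $v<\ell$ and $|t|\to\infty$. Then $g\ge e^{\gamma k/2}/8$ and $h\le Ck^2$, so eventually $2gh-g^2\le-h^4$. As $Yh^2-h^4\le Y^2/4$, we get $\mathcal E\le1/4$ and $L\mathcal V\le C-c|x|^2\to-\infty$.

(c) $t$ is bounded and $v\to0$. Then $Y\to\infty$ while $g$ and $h$ stay bounded. So $\mathcal E\to0$ and $\limsup L\mathcal V\le-\delta$.

Thus $L\mathcal V\le-\delta/2$ outside a compact subset of $\Omega$. This proves the proposition and completes the proof of Theorem \ref{t2}.
\end{proof}

\end{document}
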